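\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\gin}{Gin}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\MM{{\mathfrak M}}
\def\To{\longrightarrow}

\begin{document}
\title[Powers, local cohomology and saturation degree]
{Powers of ideals, local cohomology and \\ saturation degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~T.~Hoa, H.~D.~Nguyen and N.~V.~Trung conjectured that every convergent
sequence of non-negative integers has the form $\operatorname{sdeg} I^n-dn$
for an ideal $I$ generated in any given degree $d$. We prove this conjecture
and determine all functions $\operatorname{sdeg} I^n$ of such ideals over a
field. For $d\ge 6$ we show that $I$ can be found in a polynomial ring, and
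that the top degrees of any number of local cohomology modules of its powers
can be prescribed at the same time.
\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a standard graded algebra over an arbitrary field $k$, with maximal
graded ideal $\mm$. For a finitely generated graded $R$-module $M$ put
$$a_i(M)=\max\{j\mid H^i_\mm(M)_j\neq 0\},$$
where the maximum of the empty set is $-\infty$. The partial regularities of
$M$ are the numbers
$$\reg_t(M)=\max\{a_i(M)+i\mid i\le t\},$$
and the largest of them is the Castelnuovo-Mumford regularity $\reg(M)$.
The saturation degree of a graded ideal $I$ is
$$\sdeg I=a_0(R/I)+1.$$
It is the degree from which on $I$ agrees with its saturation, and it is
$-\infty$ if $I$ is saturated. A sequence of integers is convergent if it is
eventually constant.

The function $\reg(I^n)$ is linear for large $n$ [CHT], [K], [TW]. Its
behavior for small $n$ is much less rigid [S], [Co], [EH], [EU], [HNT1].
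Ein, H\`a and Lazarsfeld [EHL] gave a linear bound for $\sdeg I^n$ when $I$
defines a smooth complex projective scheme. Recently, Hoa, Nguyen and Trung
[HNT2] proved that $\sdeg I^n$ is always eventually constant or eventually
linear. If $I$ is generated by forms of degree $d$ and the second case occurs,
they call $e_n=\sdeg I^n-dn$ the defect sequence. They showed that a
convergent sequence of non-negative integers is a defect sequence in degree
$d$ if it is weakly decreasing, or if $e_n\le e_{n+1}+d$ for all $n$
[HNT2, Theorems 4.4 and 4.5]. They conjectured that neither condition is needed
[HNT2, Remark 4.8]. They also found that the first defects can be negative
[HNT2, Example 4.2].

Our first result describes all possible functions $\sdeg I^n$, including those
with negative defects or with the value $-\infty$. \medskip

\noindent{\bf Theorem 2.3.} {\em Let $d\ge1$ and let
$f:\{1,2,\ldots\}\to\mathbb Z\cup\{-\infty\}$ be a function. There are a
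standard graded $k$-algebra $R$ and a non-nilpotent ideal $I$ of $R$ generated
by forms of degree $d$ with $\sdeg I^n=f(n)$ for all $n$ if and only if either
$d=1$ and $f(n)=n$ for all $n$, or the following conditions hold:\par\smallskip
{\rm (i)} for every $n$, either $f(n)\ge2$ or $f(n)=-\infty$;\par\smallskip
{\rm (ii)} $f$ is eventually constant, or $f(n)=dn+e$ for large $n$ with
$e\ge0$;\par\smallskip
{\rm (iii)} if $m<n$, $f(m)<dm$ and $f(n)<dn$, then $f(n)=f(m)$ or
$f(n)>dm$.}\medskip

The conjecture of Hoa, Nguyen and Trung follows (Corollary 2.4).

The rings in this theorem, like those in [HNT2, Section 4], have zerodivisors,
and the relations of the ring carry the prescribed values. It is harder to
work in a polynomial ring with a fixed generating degree, where all the
information has to be stored in forms of degree $d$. Our second result shows
that degree six is enough, not only for the saturation degree but for any
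number of local cohomology modules at once. \medskip

\noindent{\bf Theorem 4.3.} {\em Let $d\ge6$ and $t\ge0$. For $i=0,\ldots,t$
let $(e_{i,n})_{n\ge1}$ be a sequence of non-negative integers. There are a
polynomial ring $S$ over $k$ and an ideal $J$ of $S$ generated by forms of
degree $d$ such that
$$a_i(S/J^n)+i+1=dn+e_{i,n}\qquad(0\le i\le t,\ n\ge1)$$
if and only if each of these sequences is convergent. In this case $J$ can be
chosen so that also $a_i(S/J^n)+i+1\le dn$ for all $i>t$ and $n\ge1$.}\medskip

Thus the conjecture holds in polynomial rings for every $d\ge6$, and the
partial regularities of the powers can be prescribed simultaneously
(Corollary 4.4). The polynomial version is false for $d=1$. We do not decide it
for $2\le d\le5$.

To prove Theorem 4.3 we attach to a linearly presented bigraded module $Q$ an
ideal $J$ such that $S/J^n$ is, up to harmless terms, a single graded component
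of $Q$. The module sits in degree one with respect to a group of auxiliary
variables. We put enough forms of degrees two and three in these variables into
$J$ that the products of the relations of $Q$ leave no trace in the powers. The
same feature of the semigroup generated by $2$ and $3$ underlies the familiar
equality $(x^4,x^3y,xy^3,y^4)^2=(x,y)^8$.

There are four sections. Section 1 collects the restrictions on the functions
$a_i(R/I^n)$. Section 2 shows that there are no further restrictions on
$\sdeg I^n$. Section 3 passes from bigraded modules to powers of ideals, and
Section 4 constructs the modules needed for Theorem 4.3.

\section{Asymptotic behavior and socle degrees}

In this section $I$ is a non-nilpotent ideal of $R$ generated by forms of
degree $d\ge1$. The first lemma rests on a known argument with the Rees algebra
(see [CHT], [Ch], and [HNT2, Section 2] for partial regularities). We include
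the proof because we need the statement for each $a_i$ separately.

\begin{Lemma}
For every $i\ge0$ the sequence $\max\{a_i(R/I^n)+i+1-dn,\,-1\}$ is convergent.
\end{Lemma}

\begin{proof}
Write $R$ as a quotient of $k[x_1,\ldots,x_N]$. Let $P=k[x,T]$, with one
variable $T_j$ for each generator of $I$, and put $\deg x_j=(1,0)$,
$\deg T_j=(0,1)$. The Rees algebra $\mathcal R=\bigoplus_n I^n$ is a finitely
generated bigraded $P$-module with $\mathcal R_{(c,n)}=(I^n)_{dn+c}$. Let
$G_\bullet$ be a finite bigraded free resolution of $\mathcal R$. Since
$H^j_{(x)}(P)=0$ for $j\ne N$, we have
$$H^{i+1}_{(x)}(\mathcal R)\cong H_{N-i-1}\big(H^N_{(x)}(G_\bullet)\big).$$
The part of first degree $c$ of the complex $H^N_{(x)}(G_\bullet)$ consists of
finitely generated $k[T]$-modules, and it is zero for large $c$. Therefore
$$V_c=\bigoplus_n H^{i+1}_\mm(I^n)_{dn+c}$$
is a finitely generated graded $k[T]$-module, and $V_c=0$ for large $c$. For
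each $c$, the component $(V_c)_n$ is either zero for all large $n$ or non-zero
for all large $n$.

If $n$ is large, then $H^i_\mm(R)$ and $H^{i+1}_\mm(R)$ vanish in all degrees
$\ge dn-i-1$. Hence $H^i_\mm(R/I^n)_{dn+c}\cong(V_c)_n$ for all $c\ge-i-1$.
Only finitely many of these $c$ have $V_c\neq0$, and the assertion follows.
\end{proof}

The values of $\sdeg I^n$ below $dn$ come from the ring itself. Let $\Sigma$ be
the finite set of degrees in which the socle $0:\mm$ of $R$ is non-zero.

\begin{Lemma}
If $\sdeg I^n<dn$, then $\sdeg I^n=1+\max\{j\in\Sigma\mid j<dn\}$.
\end{Lemma}

\begin{proof}
The number $a_0(R/I^n)$ is the top degree of the socle of $R/I^n$. The rings $R$
and $R/I^n$ agree in degrees $<dn$. So the socle of $R$ injects into the socle
of $R/I^n$ in degrees $<dn$, and the two socles coincide in degrees $<dn-1$. By
assumption the socle of $R/I^n$ lies in degrees $<dn-1$.
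\end{proof}

\begin{Corollary}
Put $f(n)=\sdeg I^n$. If $I=\mm$, then $d=1$ and $f(n)=n$ for all $n$. If
$I\neq\mm$, then $f$ satisfies conditions {\rm (i), (ii), (iii)} of
Theorem 2.3.
\end{Corollary}

\begin{proof}
The first statement is clear because $\mm$ is then not nilpotent. Let
$I\ne\mm$. Then $R/I^n\neq k$, so $R/I^n$ has no socle in degree $0$. This
gives (i).

By Lemma 1.1, either $f(n)=dn+e$ for large $n$ with $e\ge0$, or $f(n)<dn$ for
large $n$. In the second case $f$ is eventually constant by Lemma 1.2. This
gives (ii).

Let $m<n$ be as in (iii) and assume $f(n)\ne f(m)$. By Lemma 1.2, $\Sigma$
contains an integer $j$ with $dm\le j<dn$. Hence $f(n)\ge j+1>dm$.
\end{proof}

\section{Fiber products and saturation degree}

The fiber product over $k$ of standard graded algebras $R_1,\ldots,R_s$ with
maximal graded ideals $\mm_1,\ldots,\mm_s$ is the standard graded algebra
$k\oplus\mm_1\oplus\cdots\oplus\mm_s$ in which $\mm_i\mm_j=0$ for $i\ne j$.
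Relations of this kind are also used in [HNT2, Section 4].

\begin{Lemma}
Let $R$ be the fiber product of $R_1,\ldots,R_s$. Let $I_j\subsetneq\mm_j$ be a
graded ideal of $R_j$ and put $I=I_1\oplus\cdots\oplus I_s$. Then
$$\sdeg I^n=\max_j\,\sdeg I_j^n\qquad(n\ge1).$$
\end{Lemma}

\begin{proof}
The ring $R/I^n$ is the fiber product of the rings $R_j/I_j^n$. None of them is
equal to $k$. Hence the socle of $R/I^n$ is the direct sum of their socles.
\end{proof}

It is therefore enough to find a few simple functions from which all others
can be obtained by taking maxima. We first do this for ideals generated by
linear forms, which are allowed to be nilpotent here.

\begin{Lemma}
Let $g$ be one of the following functions of $N\ge1$.\par\smallskip
{\rm (a)} $g(N)=-\infty$ for $N<c$ and $g(N)=c$ for $N\ge c$, where
$c\ge2$.\par\smallskip
{\rm (b)} $g(N)=-\infty$ for $N<h$ and $g(N)=N+e$ for $N\ge h$, where $h\ge2$
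and $e\ge0$.\par\smallskip
{\rm (c)} $g(N)=-\infty$ for $N\neq h$ and $g(h)=h+e$, where $h\ge1$, $e\ge0$
and $h+e\ge2$.\par\smallskip
\noindent Then there are a standard graded $k$-algebra $R$ and an ideal $P$
generated by linear forms such that $\dim R/P=1$ and $\sdeg P^N=g(N)$ for all
$N$.
\end{Lemma}

\begin{proof}
In each case $R/P^N$ will be a finite module over $k[w]$, so that
$H^0_\mm(R/P^N)$ is its $w$-torsion.

(a) Take $R=k[y,w]/(y^c,y^{c-1}w)$ and $P=(y)$. For $N<c$ the ring
$R/P^N=k[y,w]/(y^N)$ has no torsion. For $N\ge c$ we have $P^N=0$, and the
torsion is spanned by $y^{c-1}$.

(b) Take $R=k[y,z,w]/(z^{e+1},\,y^{h-1}z^ew)$ and $P=(y)$. For $N<h$ the ring
$R/P^N=k[y,z,w]/(y^N,z^{e+1})$ has no torsion. For $N\ge h$ the torsion has the
basis $y^jz^e$, $h-1\le j\le N-1$. Its top degree is $N+e-1$.

(c) Let $\Lambda$ be the fiber product of
$$k[y,z]/(y^h,z^{e+1})\quad\text{and}\quad k[v,u]/(v^{h+1},u^{e+1}).$$
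Put $\alpha=y^{h-1}z^e$ and $\beta=v^hu^e$. These monomials have the positive
degrees $h+e-1$ and $h+e$, and they lie in the socle of $\Lambda$. Take
$$R=\Lambda[w]/(w\alpha-\beta),\qquad P=(y,v).$$
The ideal $(w\alpha-\beta)$ is generated by $w\alpha-\beta$ as a $k[w]$-module.
Let $\Lambda_N=\Lambda/(y,v)^N$. Then $R/P^N$ is the quotient of the free
$k[w]$-module $\Lambda_N[w]$, which has a basis of monomials, by the single
element $w\alpha-\beta$.

If $N<h$, both $\alpha$ and $\beta$ vanish in $\Lambda_N$, so $R/P^N$ is free.
If $N>h$, they are distinct members of the basis. The relation then eliminates
$\beta$, and $R/P^N$ is again free. If $N=h$, then $\beta=0$ and $\alpha\ne0$ in
$\Lambda_N$. So the torsion of $R/P^h$ is $k\alpha$, and $\sdeg P^h=h+e$.
\end{proof}

\begin{Theorem}
Let $d\ge1$ and let $f:\{1,2,\ldots\}\to\mathbb Z\cup\{-\infty\}$ be a function.
There are a standard graded $k$-algebra $R$ and a non-nilpotent ideal $I$ of $R$
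generated by forms of degree $d$ with $\sdeg I^n=f(n)$ for all $n$ if and only
if either $d=1$ and $f(n)=n$ for all $n$, or the following conditions
hold:\par\smallskip
{\rm (i)} for every $n$, either $f(n)\ge2$ or $f(n)=-\infty$;\par\smallskip
{\rm (ii)} $f$ is eventually constant, or $f(n)=dn+e$ for large $n$ with
$e\ge0$;\par\smallskip
{\rm (iii)} if $m<n$, $f(m)<dm$ and $f(n)<dn$, then $f(n)=f(m)$ or $f(n)>dm$.
\end{Theorem}

\begin{proof}
The necessity is Corollary 1.3. For $d=1$ the function $f(n)=n$ is realized by
the ideal $(y)$ of $k[y]$.

Assume (i), (ii), (iii). Call $n$ {\em low} if $f(n)<dn$, and {\em high}
otherwise. If $f$ is eventually constant, put $n_0=\infty$. Otherwise choose
$n_0\ge2$ such that $f(n)=dn+e$ for $n\ge n_0$. Consider the following pairs
$(R_j,P_j)$:
\begin{enumerate}
\item the pair $(k[y,w],(y))$, for which all powers are saturated;
\item for each finite value $c$ which $f$ takes at a low index, the pair of
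Lemma 2.2(a);
\item if $n_0<\infty$, the pair of Lemma 2.2(b) for $h=dn_0$ and the given $e$;
\item for each high index $n<n_0$, the pair of Lemma 2.2(c) for $h=dn$ and the
defect $f(n)-dn$.
\end{enumerate}
These pairs exist by (i), and there are finitely many of them by (ii). Let $R$
be the fiber product of the rings $R_j$ and put $I=\bigoplus_jP_j^d$. The ideal
$I$ is generated by forms of degree $d$. It is not nilpotent because of the
first pair. By Lemma 2.1,
$$\sdeg I^n=\max_j\,\sdeg P_j^{dn}.$$

Let $n$ be high. Exactly one pair of type (3) or (4) makes a finite
contribution to this maximum, and the contribution is $f(n)$. A pair of type
(2) contributes $-\infty$ or a number $c\le dn\le f(n)$. Hence
$\sdeg I^n=f(n)$.

Let $n$ be low. Only pairs of type (2) can make a finite contribution. If $f(n)$
is finite, the pair with $c=f(n)$ contributes $f(n)$. Now let $c=f(m)$ be
finite, where $m$ is low and $c\ne f(n)$. If $m<n$, then $f(n)>dm>c$ by (iii).
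If $m>n$, then $c>dn$ by (iii), so this pair contributes $-\infty$. Again
$\sdeg I^n=f(n)$.
\end{proof}

In [HNT2] the degree zero part of a standard graded algebra may be any
Noetherian ring, and saturations are taken with respect to the ideal generated
by the forms of positive degree. This freedom is needed in exactly one case of
the conjecture.

\begin{Corollary}
Let $d\ge1$ and let $(e_n)_{n\ge1}$ be a convergent sequence of non-negative
integers. There are a standard graded algebra $R$ and an ideal $I$ generated by
forms of degree $d$ such that $\sdeg I^n=dn+e_n$ for all $n$. One can take
$R_0=k$ unless $d=1$, $e_1=0$ and $e_n\ne0$ for some $n$. In that case $R_0$
cannot be a field, and one can take $R_0=k\times k$.
\end{Corollary}

\begin{proof}
The function $f(n)=dn+e_n$ satisfies (ii) and (iii). It satisfies (i) unless
$d=1$ and $e_1=0$. So Theorem 2.3 gives all the assertions about fields.

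In the remaining case Theorem 2.3 gives a pair $(R',I')$ over $k$ with
$\sdeg I'=-\infty$ and $\sdeg I'^n=n+e_n$ for $n\ge2$. Put $R=k\times R'$ and
$I=0\times I'$. The saturation of $I^n$ is the product of $k$ and the saturation
of $I'^n$. Hence $\sdeg I^n=\max\{1,\sdeg I'^n\}=n+e_n$ for all $n$.
\end{proof}

\section{Bigraded modules and powers of ideals}

Let $B=k[w_1,\ldots,w_s]$, $s\ge1$, with maximal graded ideal $\nn$. Let
$A=B[y_1,y_2]$, bigraded by $\deg y_i=(1,0)$ and $\deg w_i=(0,1)$. We call a
bigraded $A$-module $Q$ {\em linearly presented} if $Q=F/E$, where $F$ is a free
module with a basis $z_1,\ldots,z_r$ of bidegree $(0,0)$, $r\ge1$, and $E$ is
generated by elements of bidegrees $(1,0)$ and $(0,1)$. We write
$$Q_j=\bigoplus_b Q_{(j,b)}.$$
This is a finitely generated graded $B$-module, generated in degree $0$.

Fix such a module $Q$ and an integer $d\ge6$. Let
$$S=k[z_1,\ldots,z_r,y_1,y_2,w_1,\ldots,w_s]$$
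with the standard grading. Denote by $Z$, $Y$, $W$ the ideals generated by the
three groups of variables, and put $\MM=Z+Y+W$. We identify $F$ with the set of
polynomials which are homogeneous of degree one in $z_1,\ldots,z_r$. Then
$E_{(d-2,1)}$ is a space of forms of degree $d$ contained in $ZY^{d-2}W$. Let
$L$ be the ideal of $S$ which it generates, and define
\begin{align*}
K&=(Z+Y)^d+Z^2Y^2\MM^{d-4}+Z^3\MM^{d-3},\\
J&=K+L.
\end{align*}
Both ideals are generated by forms of degree $d$.

\begin{Lemma}
$J^n=K^n+LY^{d(n-1)}$ for all $n\ge1$.
\end{Lemma}

\begin{proof}
We have $K=Y^d+K_1$, where
$$K_1=ZY^{d-1}+Z^2Y^2\MM^{d-4}+Z^3\MM^{d-3}.$$
Since $L\subseteq ZY^{d-2}W$ and $d\ge6$, the following inclusions hold:
\begin{align*}
L^2&\subseteq Y^d\cdot Z^2Y^{d-4}W^2\subseteq Y^d\cdot Z^2Y^2\MM^{d-4},\\
L\cdot ZY^{d-1}&\subseteq Y^d\cdot Z^2Y^{d-3}W\subseteq Y^d\cdot Z^2Y^2\MM^{d-4},\\
L\cdot Z^2Y^2\MM^{d-4}&\subseteq Y^d\cdot Z^3W\MM^{d-4}\subseteq Y^d\cdot Z^3\MM^{d-3},\\
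L\cdot Z^3\MM^{d-3}&\subseteq Z^4Y^4\MM^{2d-8}=(Z^2Y^2\MM^{d-4})^2.
\end{align*}
Thus $L^2+LK_1\subseteq K^2$. Expanding $(Y^d+K_1+L)^n$, we see that every term
which contains the factor $L$ together with a second factor $L$ or $K_1$ lies
in $K^2J^{n-2}$. The only other term containing $L$ is $LY^{d(n-1)}$. Hence
$$J^n=K^n+LY^{d(n-1)}+K^2J^{n-2}\qquad(n\ge2).$$
This proves the assertion for $n=2$. For $n\ge3$, induction gives
$K^2J^{n-2}=K^n+K^2LY^{d(n-3)}$. Finally,
$LK\subseteq LY^d+K^2$ implies $LK^2\subseteq LY^{2d}+K^3$, so
$K^2LY^{d(n-3)}\subseteq LY^{d(n-1)}+K^n$.
\end{proof}

For $p,q\ge0$ let $S_{p,q}$ be the free $B$-module spanned by the monomials of
degree $p$ in the variables $z_i$ and of degree $q$ in $y_1,y_2$. It is
generated in degree $p+q$. The ideals $K^n$ and $J^n$ are the direct sums of
their intersections $(K^n)_{p,q}$ and $(J^n)_{p,q}$ with these modules.

\begin{Lemma}
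Let $n\ge1$.\par\smallskip
{\rm (i)} If $p+q\ge dn$, then $(J^n)_{p,q}=S_{p,q}$.\par\smallskip
{\rm (ii)} If $p+q<dn$ and $(p,q)\ne(1,dn-2)$, then $(J^n)_{p,q}$ is either $0$
or $\nn^{dn-p-q}S_{p,q}$. The second case occurs for
$(p,q)=(3,dn-4)$.\par\smallskip
{\rm (iii)} $(J^n)_{1,dn-2}=\bigoplus_{b\ge1}E_{(dn-2,b)}$.
\end{Lemma}

\begin{proof}
Statement (i) holds because $(Z+Y)^{dn}\subseteq K^n$.

The ideal $K$ is the sum of the products $Z^pY^qW^b$ over the set $\mathcal T$
of triples of non-negative integers with $p+q+b=d$ which satisfy
$$b=0,\qquad\text{or}\qquad p,q\ge2,\qquad\text{or}\qquad p\ge3.$$
So $K^n$ is the corresponding sum over the set $\mathcal T_n$ of sums of $n$
elements of $\mathcal T$. If $(p,q,b)\in\mathcal T$ and $b>0$, then
$(p+1,q,b-1)$ and $(p,q+1,b-1)$ belong to $\mathcal T$. The set $\mathcal T_n$
inherits this property.

Let $p+q<dn$. The module $(K^n)_{p,q}$ is the sum of the modules
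$\nn^{b'}S_{p,q}$ over all $(p',q',b')\in\mathcal T_n$ with $p'\le p$ and
$q'\le q$. Every such triple has $b'\ge dn-p-q$. If there is one, then
$(p,q,dn-p-q)\in\mathcal T_n$ by the property just mentioned. Hence
$(K^n)_{p,q}$ is $0$ or $\nn^{dn-p-q}S_{p,q}$. It is non-zero for
$(p,q)=(3,dn-4)$, since
$$(3,dn-4,1)=(3,d-4,1)+(n-1)(0,d,0)\in\mathcal T_n.$$
It is zero for $(p,q)=(1,dn-2)$, since all triples of $\mathcal T_n$ with
$p'\le1$ have $b'=0$.

The ideal $LY^{d(n-1)}$ has non-zero components only for $p\ge1$ and
$q\ge dn-2$. The only such pair with $p+q<dn$ is $(1,dn-2)$. By Lemma 3.1 this
proves (ii), and it shows that $(J^n)_{1,dn-2}$ is the $B$-module generated by
$A_{(dn-d,0)}E_{(d-2,1)}$. Since $E$ is generated in bidegrees $(1,0)$ and
$(0,1)$, we have
$$E_{(j,b)}=A_{(j-d+2,\,b-1)}E_{(d-2,1)}\qquad(j\ge d-2,\ b\ge1).$$
This gives (iii).
\end{proof}

\begin{Theorem}
For all $n\ge1$,\par\smallskip
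{\rm (i)} $a_0(S/J^n)=dn-1+\max\{a_0(Q_{dn-2}),0\}$,\par\smallskip
{\rm (ii)} $a_i(S/J^n)=dn-1+a_i(Q_{dn-2})$ for $0<i<s$,\par\smallskip
{\rm (iii)} $a_s(S/J^n)\le dn-1-s$, and $a_i(S/J^n)=-\infty$ for $i>s$.
\end{Theorem}

\begin{proof}
The ideal $Z+Y$ is nilpotent modulo $J^n$. Therefore
$H^i_\MM(S/J^n)=H^i_\nn(S/J^n)$. By Lemma 3.2 the $B$-module $S/J^n$ is a finite
direct sum of
\begin{enumerate}
\item free modules generated in degrees $\le dn-1$;
\item modules of finite length with top degree $dn-1$, of which there is at
least one;
\item the module $Q'(-dn+1)$, where
$Q'=F_{dn-2}\big/\bigoplus_{b\ge1}E_{(dn-2,b)}$.
\end{enumerate}
The kernel of the surjection $Q'\to Q_{dn-2}$ is concentrated in degree $0$.
Hence $H^i_\nn(Q')\cong H^i_\nn(Q_{dn-2})$ for $i>0$, and the modules
$H^0_\nn(Q')$ and $H^0_\nn(Q_{dn-2})$ agree in positive degrees. This proves (i)
and (ii). All summands are generated in degrees $\le dn-1$, and $H^s_\nn$ is
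right exact on $B$-modules. This proves (iii).
\end{proof}

\section{Local cohomology of powers in polynomial rings}

By Theorem 3.3 it remains to find linearly presented modules whose components
have prescribed local cohomology. We build them from a classical family of
modules in two variables.

For $\ell\ge0$ let $D_\ell$ be the graded dual of
$k[x_1,x_2]/(x_1,x_2)^{\ell+1}$, shifted so that it lies in the degrees
$0,\ldots,\ell$. Put $D_\infty=k[x_1,x_2]/(x_2)$.

\begin{Lemma}
Let $0\le\ell\le\infty$. The $k[x_1,x_2]$-module $D_\ell$ is generated in degree
$0$ and has a presentation by linear relations. It contains an element $g$ of
degree $0$ such that $x_2g=0$ and $x_1^jg\ne0$ for all integers
$0\le j\le\ell$.
\end{Lemma}

\begin{proof}
This is clear for $\ell=\infty$. Let $\ell<\infty$. The module $D_\ell$ has the
basis $X_1^aX_2^b$, $a+b\le\ell$, on which $x_1,x_2$ act by contraction. It is
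generated by the elements $g_h=X_1^{\ell-h}X_2^h$, $0\le h\le\ell$, and they
satisfy
$$x_2g_0=0,\qquad x_1g_{h-1}=x_2g_h\quad(1\le h\le\ell),\qquad x_1g_\ell=0.$$
Consider the module defined by these relations. There the element
$x_1^ax_2^{j-a}g_h$ of degree $j$ depends only on $h+a$, and it vanishes if
$h+a<j$ or $h+a>\ell$. So the component of degree $j$ has dimension at most
$\max\{\ell-j+1,0\}=\dim_k(D_\ell)_j$. Hence the relations form a presentation
of $D_\ell$. We may take $g=g_0$.
\end{proof}

From now on $t\ge0$ is fixed and $B$ has $s=t+2$ variables. The next lemma
switches one local cohomology module on and off at given places.

\begin{Lemma}
Let $0\le i\le t$, $e\ge0$ and $0\le\alpha<\beta\le\infty$. There is a linearly
presented $A$-module $Q$ such that for every $j\ge0$:\par\smallskip
{\rm (i)} $a_i(Q_j)=e-i$ if $\alpha<j\le\beta$, and $a_i(Q_j)=-\infty$
otherwise;\par\smallskip
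{\rm (ii)} $a_l(Q_j)=-\infty$ for $l\le t$, $l\ne i$;\par\smallskip
{\rm (iii)} $a_{t+1}(Q_j)\le-t-1$.
\end{Lemma}

\begin{proof}
Consider $D_e$ as a module over $k[w_1,w_2]$ and put
$$H=D_e\otimes_kk[w_3,\ldots,w_{i+2}].$$
We make $H$ a $B$-module by letting the remaining variables act as zero. It is
a Cohen-Macaulay module of dimension $i$ with $a_i(H)=e-i$. By Lemma 4.1 it has
a presentation
$$B(-1)^u\overset{\varphi}{\To}B^v\To H\To0.$$

Now consider $D_\beta$ and $D_\alpha$ as modules over $k[y_1,y_2]$. Let
$g\in D_\beta$ and $g'\in D_\alpha$ be the elements given by Lemma 4.1. Let $Q$
be the quotient of the $A$-module
$$(D_\beta\otimes_kB^v)\oplus(D_\alpha\otimes_kB^u)$$
by the submodule generated by the elements
$$\big(g\otimes\varphi(\varepsilon_h),\ g'\otimes w_1\varepsilon_h\big),
\qquad h=1,\ldots,u,$$
where $\varepsilon_1,\ldots,\varepsilon_u$ is the standard basis. These elements
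have bidegree $(0,1)$, and the relations of $D_\beta$ and $D_\alpha$ have
bidegree $(1,0)$. So $Q$ is linearly presented.

Since $y_2g=0$ and $y_2g'=0$, the module $Q_j$ is the cokernel of the map of
free $B$-modules
\begin{align*}
\psi_j:B(-1)^u&\To\big((D_\beta)_j\otimes_kB^v\big)\oplus
\big((D_\alpha)_j\otimes_kB^u\big),\\
\xi&\longmapsto\big(y_1^jg\otimes\varphi(\xi),\ y_1^jg'\otimes w_1\xi\big).
\end{align*}

If $j\le\alpha$, the second component of $\psi_j$ is injective. Then $Q_j$ has
projective dimension at most one, so $H^l_\nn(Q_j)=0$ for $l\le t$. Moreover,
$H^{t+1}_\nn(Q_j)$ embeds into $H^{t+2}_\nn(B(-1))^u$, whose top degree is
$-t-1$.

If $\alpha<j\le\beta$, then $(D_\alpha)_j=0$ and $y_1^jg\neq0$. So $Q_j$ is the
direct sum of $H$ and a free module.

If $j>\beta$, then $Q_j=0$. In all three cases (i), (ii), (iii) hold.
\end{proof}

\begin{Theorem}
Let $d\ge6$ and $t\ge0$. For $i=0,\ldots,t$ let $(e_{i,n})_{n\ge1}$ be a
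sequence of non-negative integers. There are a polynomial ring $S$ over $k$ and
an ideal $J$ of $S$ generated by forms of degree $d$ such that
$$a_i(S/J^n)+i+1=dn+e_{i,n}\qquad(0\le i\le t,\ n\ge1)$$
if and only if each of these sequences is convergent. In this case $J$ can be
chosen so that also $a_i(S/J^n)+i+1\le dn$ for all $i>t$ and $n\ge1$.
\end{Theorem}

\begin{proof}
The necessity follows from Lemma 1.1. Conversely, choose $m\ge1$ such that
$e_{i,n}=e_{i,m}$ for all $i$ and all $n\ge m$. For $0\le i\le t$ and
$1\le n\le m$ let $Q^{i,n}$ be the module of Lemma 4.2 for the index $i$, the
number $e=e_{i,n}$, and
$$\alpha=dn-3,\qquad
\beta=\begin{cases}dn-2&\text{if }n<m,\\ \infty&\text{if }n=m.\end{cases}$$
Let $Q$ be the direct sum of these finitely many modules. It is linearly
presented.

Fix $i\le t$ and $n\ge1$. By Lemma 4.2 the only summand of $Q$ which contributes
to $H^i_\nn(Q_{dn-2})$ is $Q^{i,\min\{n,m\}}$. Hence
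$$a_i(Q_{dn-2})=e_{i,n}-i.$$
We also have $a_{t+1}(Q_{dn-2})\le-t-1$. Let $J$ be the ideal attached to $Q$ in
Section 3. Since $s=t+2$ and $e_{0,n}\ge0$, all the assertions follow from
Theorem 3.3.
\end{proof}

For $t=0$ this says that for $d\ge6$ every convergent sequence of non-negative
integers is the defect sequence of $\sdeg J^n$ for an ideal $J$ of a polynomial
ring. Negative defects do not occur there. Indeed, a polynomial ring has no
socle, so $\sdeg J^n\ge dn$ or $\sdeg J^n=-\infty$ by Lemma 1.2.

Theorem 4.3 can also be read in terms of Gr\"obner bases. Let $\mathfrak a$ be a
graded ideal of a polynomial ring $S$ of characteristic zero, and let
$\gin(\mathfrak a)$ be its generic initial ideal for the reverse lexicographic
order. By [T, Theorem 1.1, Lemmas 1.2 and 2.3], which build on [BS], the number
$\reg_i(S/\mathfrak a)+1$ is the largest degree of a minimal generator of
$\gin(\mathfrak a)$ that is divisible by one of the last $i+1$ variables.

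\begin{Corollary}
Let $d\ge6$, and let $(c_{0,n}),\ldots,(c_{t,n})$ be convergent sequences of
integers with $0\le c_{0,n}\le\cdots\le c_{t,n}$ for all $n$. There is an ideal
$J$ of a polynomial ring $S$ over $k$, generated by forms of degree $d$, such
that for all $n\ge1$ and $0\le i\le t$:\par\smallskip
{\rm (i)} $\reg_i(S/J^n)+1=dn+c_{i,n}$ and $\reg(J^n)=dn+c_{t,n}$;\par\smallskip
{\rm (ii)} if $k$ has characteristic zero, then $dn+c_{i,n}$ is the largest
degree of a minimal generator of $\gin(J^n)$ divisible by one of the last $i+1$
variables.
\end{Corollary}

\begin{proof}
Apply Theorem 4.3 with $e_{i,n}=c_{i,n}$ and use $\reg(J^n)=\reg(S/J^n)+1$. This
gives (i), and (ii) follows from the fact just quoted.
\end{proof}

We close with an example which shows that Theorem 4.3 needs some restriction on
$d$, although Theorem 2.3 does not.\smallskip

\noindent{\em Example.} Let $J\neq0$ be generated by linear forms in a
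polynomial ring $S$. Then $S/J^n$ is Cohen-Macaulay of dimension $\dim S/J$. So
either $\sdeg J^n=n$ for all $n$, or $\sdeg J^n=-\infty$ for all $n$. On the
other hand, the ideal $P=(y,v)$ of
$$R=k[y,z,v,u,w]/(y^2,\,z^2,\,v^3,\,u^2,\,yv,\,yu,\,zv,\,zu,\,wyz-v^2u)$$
is also generated by linear forms. This is the ring of Lemma 2.2(c) for $h=2$
and $e=1$. Hence $\sdeg P^2=3$, while all other powers of $P$ are
saturated.\smallskip

\noindent{\em Remark.} The assumption $d\ge6$ is needed in Lemma 3.1, where the
products of two and of three relations of $Q$ have to be absorbed by $K$. We do
not know whether Theorem 4.3 holds for $d=2,3,4,5$.

\section*{References}

\noindent [BS] D.~Bayer and M.~Stillman, A criterion for detecting
$m$-regularity, Invent. Math. 87 (1987), 1--11.\par

\noindent [Ch] M.~Chardin, Powers of ideals and the cohomology of stalks and
fibers of morphisms, Algebra Number Theory 7 (2013), 1--18.\par

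\noindent [Co] A.~Conca, Regularity jumps for powers of ideals, in: Commutative
Algebra, Lect. Notes Pure Appl. Math. 244, Chapman \& Hall/CRC, 2006,
21--32.\par

\noindent [CHT] S.~D.~Cutkosky, J.~Herzog and N.~V.~Trung, Asymptotic behaviour
of the Castelnuovo-Mumford regularity, Compositio Math. 118 (1999),
243--261.\par

\noindent [EHL] L.~Ein, H.~T.~H\`a and R.~Lazarsfeld, Saturation bounds for
smooth varieties, Algebra Number Theory 16 (2022), 1531--1546.\par

\noindent [EH] D.~Eisenbud and J.~Harris, Powers of ideals and fibers of
morphisms, Math. Res. Lett. 17 (2010), 267--273.\par

\noindent [EU] D.~Eisenbud and B.~Ulrich, Notes on regularity stabilization,
Proc. Amer. Math. Soc. 140 (2012), 1221--1232.\par

\noindent [HNT1] L.~T.~Hoa, H.~D.~Nguyen and N.~V.~Trung, Regularity functions
of powers of graded ideals, preprint.\par

\noindent [HNT2] L.~T.~Hoa, H.~D.~Nguyen and N.~V.~Trung, Saturation degree of
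powers of graded ideals, preprint, arXiv:2610.26532.\par

\noindent [K] V.~Kodiyalam, Asymptotic behaviour of Castelnuovo-Mumford
regularity, Proc. Amer. Math. Soc. 128 (2000), 407--411.\par

\noindent [S] B.~Sturmfels, Four counterexamples in combinatorial algebraic
geometry, J. Algebra 230 (2000), 282--294.\par

\noindent [T] N.~V.~Trung, Gr\"obner bases, local cohomology and reduction
number, Proc. Amer. Math. Soc. 129 (2001), 9--18.\par

\noindent [TW] N.~V.~Trung and H.-J.~Wang, On the asymptotic linearity of
Castelnuovo-Mumford regularity, J. Pure Appl. Algebra 201 (2005), 42--48.

\end{document}
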